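\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[A two-variable $g$-polynomial]{A two-variable $g$-polynomial
and the middle Lefschetz inequality for antiprisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $Z$-polynomial of a convex polytope is the generalized
$h$-polynomial of its antiprism. This sphere need not be polytopal,
so Karu's Hard Lefschetz theorem does not apply to it. We prove, in
every dimension, that it satisfies the middle one of the inequalities
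conjectured by Stanley, with a sharp lower bound, and that the
$Z$-polynomial has no zeros on the unit circle other than $-1$. The
proof rests on a polynomial $G(X,Y)$, given by iterated integrals,
which specializes to the $g$-polynomials of the polytope and of its
polar and to the $\gamma$-polynomial of $Z$.
\end{abstract}

\maketitle

\section{Introduction}

R.~Stanley \cite{S1} attached to each Eulerian poset of rank $n+1$ a
generalized $h$-vector $(h_0,\dots,h_n)$. For the face lattice of a
convex $n$-polytope it has the following properties:
\begin{enumerate}
\item $h_i\geq 0$,
\item $h_i=h_{n-i}$,
\item $h_0\leq h_1\leq\dots\leq h_{[n/2]}$.
\end{enumerate}
The last one comes from the Hard Lefschetz theorem for the
combinatorial intersection cohomology of \cite{BBFK,BrLu1}. That
theorem is due to Karu \cite{Ka}, and Bressler and Lunts \cite{BrLu2}
gave the accompanying Hodge--Riemann relations a canonical form.
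Stanley conjectured that (3) holds for all Cohen--Macaulay Eulerian
lattices. For spheres which are neither simplicial nor polytopal no
general substitute for the Lefschetz operator is known.

A natural source of such spheres is the antiprism construction. Let
$Q$ be a convex polytope of dimension $d$ with face lattice $P$, and
put $n=d+1$. The \emph{antiprism} $\widehat P$ is the lattice of all
intervals of $P$, the empty one included, ordered by reverse
inclusion. Ferroni and Riccardi \cite{FR} showed that its
$h$-polynomial is Proudfoot's \emph{$Z$-polynomial} \cite{Pr}
\[
Z(Q,t)=Z_0+Z_1t+\dots+Z_nt^n .
\]
If $Q$ has a perfectly centered realization, then $\widehat P$ is
polytopal \cite{Bro}, and Karu's theorem applies. However, Dobbins
\cite{Do} constructed polytopes whose antiprisms are not polytopal.

Our main results need no assumption on $Q$. Let $N(Q)$ be the number
of complete flags of faces of $Q$. Recall that $N(Q)\geq n!$.

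\begin{thm}\label{circle}
For every convex polytope $Q$ one has
\[
Z(Q,t)=\sum_{0\leq l<n/2}(-1)^l\,c_l\,(1-t)^{2l}(1+t)^{n-2l}
\]
with all $c_l\geq0$ and $c_0\geq N(Q)/n!$. Consequently, for $|t|=1$,
$t\neq-1$, the number $Z(Q,t)/(1+t)^n$ is real and at least
$N(Q)/n!$. Equality holds only for simplices.
\end{thm}

\begin{thm}\label{middle}
Let $k=[n/2]$. For every convex polytope $Q$ one has
\[
Z_k-Z_j\ \geq\ \frac{N(Q)}{n!}\left(\binom nk-\binom nj\right)
\]
for $j=k-1$ and, if $n$ is even, for all $j<k$. Equality holds only
for simplices.
\end{thm}

Thus the last inequality in (3) holds for all antiprisms. It
continues to hold when antiprisms, duals and joins are iterated
(Corollary~\ref{iterate}).

Both theorems follow from a formula for a polynomial
\[
G(Q;X,Y)=\sum g_{a,b}(Q)X^aY^b,
\]
which we define by iterated integrals. It treats $Q$ and its polar
$Q^*$ symmetrically:
\[
G(Q;X,0)=g(Q,X),\qquad G(Q;0,Y)=g(Q^*,Y).
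\]
Moreover, $G(Q;X,X)$ is the $\gamma$-polynomial of $Z(Q,t)$.

\begin{thm}\label{mixed}
Let $Q$ be a convex $d$-polytope.

a) $G(Q;X,Y)\geq1$ for all real $X,Y\geq0$.

b) $g_{a,b}(Q)\geq0$ if $\min(a,b)\leq1$, and also if
$a+b\geq(d-1)/2$.
\end{thm}

These results fall short of Stanley's conjecture, even for
antiprisms. All of (3) for $\widehat P$ would follow if every
$g_{a,b}$ were nonnegative, and we have not been able to decide
whether this is so.

Several ingredients have predecessors. The differential equation in
section 4 restates an identity of Kalai (see \cite{Br}), which extends
McMullen's formula for vertex links \cite{McM}. Multiplying
inequalities for intervals along a chain is Kalai's convolution method
\cite{Kal}. That flag functionals on Eulerian posets are generated in
odd ranks was shown by Billera and Liu \cite{BL}. The formalism of
iterated integrals is Chen's \cite{Ch}. To our knowledge the
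polynomial $G$, its integral formula, and Theorems \ref{circle} and
\ref{middle} are new.

The paper is arranged as follows. Section 2 fixes notation, and
section 3 states what we use from intersection cohomology. In section
4 we derive and solve the differential equation. Section 5 introduces
$G$, and section 6 contains the proofs of Theorems \ref{circle} and
\ref{middle}. Theorem \ref{mixed} is proved in section 7. Products and
iterated antiprisms are treated in section 8.

\section{Preliminaries on posets and polytopes}

Let $P$ be a finite graded poset of rank $n\geq1$ with least element
$\hat0$ and greatest element $\hat1$. Its \emph{incidence algebra}
consists of the functions $I\mapsto f_I$ on nonempty closed intervals,
with the product
\[
(f*f')_{[u,v]}=\sum_{u\leq z\leq v}f_{[u,z]}f'_{[z,v]}.
\]
We write $\delta$ for the unit and $\zeta$ for the constant function
$1$. Let $\varepsilon$ be the automorphism
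$(\varepsilon f)_I=(-1)^{\rk I}f_I$. The poset is \emph{Eulerian} if
$\zeta^{-1}=\varepsilon\zeta$. All posets below are Eulerian. The dual
of $I$ is $I^*$, and $N(P)$ is the number of maximal chains of $P$.

\begin{defn}[\cite{S1}]
The polynomials $g(I,t)=\sum_a g_a(I)t^a$ are determined as follows.
If $\rk I=0$, then $g(I,t)=1$. If $I=[u,v]$ has rank $r>0$, then
$\deg g(I,t)<r/2$ and
\begin{equation}\label{rec}
t^rg(I,1/t)=\sum_{u\leq z\leq v}g([u,z],t)\,(t-1)^{\rk[z,v]}.
\end{equation}
For $r>0$ put $h(I,t)=\bigl(t^rg(I,1/t)-g(I,t)\bigr)/(t-1)$.
\end{defn}

Thus $g_0=1$, and $g_a=h_a-h_{a-1}$ for $a<r/2$.

\begin{defn}[\cite{Pr}]
The $Z$-polynomial of $P$ is
\[
Z(P,t)=\sum_{z\in P}t^{\rk[\hat0,z]}\,g([\hat0,z],1/t)\,
g([z,\hat1]^*,t).
\]
\end{defn}

\begin{thm}[\cite{FR}]\label{FR}
The poset $\widehat P$ is Eulerian of rank $n+1$, and
$h(\widehat P,t)=Z(P,t)$.
\end{thm}

\begin{defn}
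For an interval $I$ of odd rank $2i+1$ put $m(I)=g_i(I)$. We call $P$
\emph{positive} if $m(I)\geq0$ for all its intervals of odd rank.
\end{defn}

In particular $m(I)=1$ if $\rk I=1$.

We identify a $d$-polytope with its face lattice, which has rank
$d+1$. Each interval of positive rank in this lattice, and its dual,
is again the face lattice of a polytope. One has
$g_1(Q)=f_0(Q)-d-1$, which vanishes only for simplices. We also use
the elementary fact that the number of chains of faces with prescribed
dimensions is smallest for the simplex.

\section{Review of some results from
\cite{BBFK}, \cite{BrLu1} and \cite{Ka}}

Let $Q\subset\bbR^d$ be a $d$-polytope with the origin in its
interior, $d\geq1$. Let $\Phi$ be the fan of cones over its proper
faces, and let $l$ be the piecewise linear function on $\Phi$ which
equals $1$ on $\partial Q$. Denote by $A$ the ring of polynomial
functions on $\bbR^d$, with linear functions in degree $1$.

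Let $\cL$ be the minimal sheaf on $\Phi$ and put
$M=\Gamma(\Phi,\cL)$. For a facet $F$ let $\cL_F$ be the stalk at the
cone over $F$. The next theorem combines the results of
\cite{BBFK,BrLu1} with the Hard Lefschetz theorem \cite{Ka,BrLu2}.

\begin{thm}\label{HL}
a) Each $\cL_F$ is a free graded $A$-module with $g_a(F)$ generators
of degree $a$. The restriction $M\to\bigoplus_F\cL_F$ is injective,
and $l$ acts on $\cL_F$ as the linear function which equals $1$ on
$F$.

b) The $A$-module $M$ is free. It has a basis
\[
l^je_{k,i},\qquad 0\leq k\leq d/2,\quad 1\leq i\leq g_k(Q),
\quad 0\leq j\leq d-2k,
\]
where $\deg e_{k,i}=k$. In particular $g_k(Q)\geq0$.
\end{thm}

Here the $e_{k,i}$ are lifts of a basis of the primitive classes of
degree $k$ in $IH(\Phi)$.

\begin{cor}\label{pos}
The face lattice of a convex polytope is positive.
\end{cor}

\section{A differential equation in the incidence algebra}

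\subsection{The equation}
For an interval $I$ of rank $r$ consider the polynomials
\[
U_I(x)=\sum_ag_a(I)\,x^{r-a}(1+x)^a,\qquad
W_I(x)=\sum_ag_a(I)\,x^a(1+x)^{r-a}.
\]
With $t=x/(1+x)$ they become
\begin{equation}\label{UW}
U_I(x)=\frac{t^rg(I,1/t)}{(1-t)^r},\qquad
W_I(x)=\frac{g(I,t)}{(1-t)^r}.
\end{equation}
So \eqref{rec} says that $U=W*\varepsilon\zeta$. Together with the
definitions this gives
\begin{equation}\label{sym}
W(x)=U(x)*\zeta,\qquad U(-1-x)=\varepsilon W(x),\qquad U(0)=\delta.
\end{equation}

Put $q(p)=p(p-1)$ and
\[
\Omega_I(p)=\begin{cases}
(i+1)\,m(I)\,q(p)^i&\text{if $\rk I=2i+1$},\\
0&\text{if $\rk I$ is even}.\end{cases}
\]
The following is a form of Kalai's identity. We include a short proof.

\begin{prop}\label{ode}
$U'(x)=\Omega(-x)*U(x)$.
\end{prop}

\begin{proof}
Let $K=U'*U^{-1}$. By \eqref{sym} we also have $K=W'*W^{-1}$, and
therefore
\begin{equation}\label{Ksym}
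K(-1-x)=-\varepsilon K(x).
\end{equation}
On an interval of rank $r>0$ the polynomial $U$ has degree at most $r$
and vanishes at $0$ to order at least $(r+1)/2$. The same is true of
$U^{-1}=\sum_s(\delta-U)^{*s}$.

Clearly $K_I=0$ if $\rk I=0$. For $I=[u,v]$ of rank $r>0$ we have
\[
K_I=U_I'+\sum_{u<z<v}U'_{[u,z]}\,(U^{-1})_{[z,v]}.
\]
Hence $\deg K_I\leq r-1$. At $x=0$ the first term vanishes to order at
least $(r-1)/2$, and all the others to order at least $r/2$. By
\eqref{Ksym}, $K_I$ has the same order of vanishing at $-1$ as at $0$.

If $r$ is even, this gives at least $r$ zeros, so $K_I=0$. If
$r=2i+1$, it gives $K_I=c\,x^i(1+x)^i$. The constant $c$ is the
coefficient of $x^i$ in $U_I'$, which is $(i+1)g_i(I)$. Finally,
$q(-x)=x(1+x)$.
\end{proof}

\subsection{Its solution}
Let $T(p_0,p_1)$ be the solution of
\begin{equation}\label{transport}
\frac{\partial T}{\partial p_1}=T*\Omega(p_1),\qquad
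T(p_0,p_0)=\delta.
\end{equation}
Since $\Omega$ vanishes in rank $0$, induction on the rank shows that
the solution exists, is unique, and is polynomial in $p_0,p_1$.
Uniqueness implies
\[
T(p_0,p_1)*T(p_1,p_2)=T(p_0,p_2),
\]
and hence $\partial T/\partial p_0=-\Omega(p_0)*T$. For $p_0\leq p_1$
repeated integration gives
\begin{equation}\label{chen}
T(p_0,p_1)=\delta+\sum_{s\geq1}\ \int_{p_0<u_1<\dots<u_s<p_1}
\Omega(u_1)*\dots*\Omega(u_s)\,du_1\cdots du_s .
\end{equation}

\begin{prop}\label{values}
a) $T(-x,0)=U(x)$, $T(0,1)=\zeta$ and $T(-x,1)=W(x)$.

b) For every interval $I$ one has
$T_{I^*}(p_0,p_1)=T_I(1-p_1,1-p_0)$. If $\rk I$ is odd, then
$m(I^*)=m(I)$.
\end{prop}

\begin{proof}
a) By Proposition \ref{ode}, $T(-x,0)$ and $U(x)$ satisfy the same
differential equation and have the same value at $0$. So they are
equal. Next, $T(1,0)=U(-1)=\varepsilon W(0)=\varepsilon\zeta$, whence
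$T(0,1)=\zeta$. The third formula follows from \eqref{sym}.

b) Put $\widetilde T_I(p_0,p_1)=T_{I^*}(1-p_1,1-p_0)$. The
substitution $u\mapsto1-u$ preserves $q$ and reverses the order of the
variables of integration. Thus $\widetilde T$ is given by \eqref{chen}
with each $m(J)$ replaced by $m(J^*)$. By a), applied to $P$ and to
$P^*$, we have $\widetilde T(0,1)=\zeta=T(0,1)$.

Let $\rk I=2i+1$. Then $T_I(0,1)$ is the sum of
\[
m(I)\cdot(i+1)\int_0^1q(u)^i\,du
\]
and of terms involving only proper subintervals of $I$. The integral
is nonzero. By induction on the rank, $m(I)=m(I^*)$. Hence
$\widetilde T=T$.
\end{proof}

\begin{remark}
The equality $m(I)=m(I^*)$ is known; see \cite{BK} and \cite{S2}.
\end{remark}

\section{The two-variable $g$-polynomial}

An \emph{odd chain} in $P$ is a chain
$\hat0=z_0<z_1<\dots<z_s=\hat1$ in which each step $[z_{j-1},z_j]$ has
odd rank, say $2i_j+1$. Its \emph{weight} is
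\[
w(z)=\prod_{j=1}^s(i_j+1)\,m([z_{j-1},z_j]).
\]
Each maximal chain is odd and has weight $1$. Put
\[
R(\tau)=X(1-\tau)+Y\tau-\tau(1-\tau).
\]

\begin{defn}
The polynomial $G(P;X,Y)=\sum g_{a,b}(P)X^aY^b$ is
\begin{equation}\label{G}
G(P;X,Y)=\sum_{z\text{ odd}}w(z)
\int_{0<\tau_1<\dots<\tau_s<1}\ \prod_{j=1}^sR(\tau_j)^{i_j}\,
d\tau_1\cdots d\tau_s .
\end{equation}
\end{defn}

Since $\sum i_j=(n-s)/2$, its total degree is less than $n/2$. The
maximal chains together contribute the constant $N(P)/n!$.

\begin{lemma}\label{scale}
Let $\rho=1+x+y\neq0$. Then
\[
T_P(-x,1+y)=\rho^n\,
G\Bigl(P;\frac{x(1+x)}{\rho^2},\frac{y(1+y)}{\rho^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Both sides are polynomials in $x,y$, so we may assume $\rho>0$. Let
$X,Y$ be the two arguments of $G$. Substitute $u=-x+\rho\tau$ in
\eqref{chen}. Then $q(u)/\rho^2$ is a monic quadratic polynomial in
$\tau$ with values $X$ at $0$ and $Y$ at $1$, so it equals $R(\tau)$.
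A step of rank $2i+1$ contributes the factor $\rho^{2i+1}$, and these
factors multiply to $\rho^n$.
\end{proof}

\begin{thm}\label{special}
For every Eulerian poset $P$ of rank $n$:

a) $G(P^*;X,Y)=G(P;Y,X)$;

b) $G(P;X,0)=g(P,X)$ and $G(P;0,Y)=g(P^*,Y)$;

c) $Z(P,t)=(1+t)^n\,G\bigl(P;\frac t{(1+t)^2},\frac t{(1+t)^2}\bigr)$.
\end{thm}

\begin{proof}
For a), reverse the chains in \eqref{G}, substitute
$\tau\mapsto1-\tau$, and use $m(I^*)=m(I)$.

For b), put $y=0$ in Lemma \ref{scale}. We obtain
\[
W_P(x)=(1+x)^n\,G(P;x/(1+x),0).
\]
Comparison with \eqref{UW} gives the first formula, and a) gives the
second.

For c), let $x=t/(1-t)$. Proposition \ref{values} gives
$T_I(0,1+x)=W_{I^*}(x)$. So by \eqref{UW} and the definition of $Z$,
\[
\frac{Z(P,t)}{(1-t)^n}=\bigl(T(-x,0)*T(0,1+x)\bigr)_P=T_P(-x,1+x).
\]
Now apply Lemma \ref{scale} with $y=x$. Here $\rho=(1+t)/(1-t)$ and
$x(1+x)/\rho^2=t/(1+t)^2$.
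\end{proof}

\begin{example}
A polygon with $f$ vertices has $2f$ maximal chains and one further
odd chain, of weight $2(f-3)$. Hence
\[
G=\frac{2f}{6}+2(f-3)\Bigl(\frac{X+Y}2-\frac16\Bigr)=1+(f-3)(X+Y),
\]
and $Z=1+(2f-3)t+(2f-3)t^2+t^3$.
\end{example}

\section{Proof of Theorems \ref{circle} and \ref{middle}}

The inequalities will be proved for every positive poset $P$. By
Corollary \ref{pos} this includes all polytopes.

\begin{lemma}\label{taylor}
Let $P$ be positive, and let $X_0,Y_0\geq0$ satisfy
$\sqrt{X_0}+\sqrt{Y_0}\geq1$. Then all Taylor coefficients of
$G(P;X,Y)-N(P)/n!$ at $(X_0,Y_0)$ are nonnegative. If $P$ is a
polytope, the constant one vanishes exactly when $P$ is a simplex.
\end{lemma}

\begin{proof}
Let $R_0$ be the value of $R$ at $(X_0,Y_0)$. For $0<\tau<1$ the
Cauchy--Schwarz inequality gives
\[
\frac{X_0}{\tau}+\frac{Y_0}{1-\tau}\geq
\bigl(\sqrt{X_0}+\sqrt{Y_0}\bigr)^2\geq1,
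\]
that is, $R_0(\tau)\geq0$. Now
\[
R(\tau)=R_0(\tau)+(1-\tau)(X-X_0)+\tau(Y-Y_0),
\]
and all weights in \eqref{G} are nonnegative. So every chain
contributes a polynomial in $X-X_0$, $Y-Y_0$ with nonnegative
coefficients. This proves the first assertion.

Since $R_0$ has finitely many zeros, each integral in \eqref{G} is
strictly positive at $(X_0,Y_0)$. Thus $G(X_0,Y_0)=N(P)/n!$ holds
exactly when all nonmaximal odd chains have weight zero. This is the
case for a simplex. Conversely, it forces $G$ to be constant. Then
$g_1(P)=0$ by Theorem \ref{special}~b), and a polytope with $g_1=0$ is
a simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circle}]
Apply Lemma \ref{taylor} at $(1/4,1/4)$ and restrict to the diagonal.
We get
\[
G(P;X,X)=\sum_{l<n/2}c_l(4X-1)^l,\qquad c_l\geq0,\quad
c_0\geq N(P)/n!.
\]
For $X=t/(1+t)^2$ one has $4X-1=-(1-t)^2/(1+t)^2$. So Theorem
\ref{special}~c) gives the required expansion. If
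$t=e^{2\sqrt{-1}\,\theta}$ with $|\theta|<\pi/2$, then
\begin{equation}\label{phi}
\frac{Z(P,t)}{(1+t)^n}=\varphi(\theta):=\sum_lc_l\tan^{2l}\theta
\ \geq\ c_0\ \geq\ \frac{N(P)}{n!}.
\end{equation}
By Lemma \ref{taylor}, the last inequality is strict for every
polytope other than a simplex. For a simplex $\varphi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{middle}]
Fourier inversion in \eqref{phi} gives
\[
Z_j=\frac1\pi\int_{-\pi/2}^{\pi/2}
(2\cos\theta)^n\,\varphi(\theta)\cos\bigl((n-2j)\theta\bigr)\,d\theta .
\]
With $\varphi$ replaced by $1$, the same integral equals $\binom nj$.
So the difference of the two sides of the asserted inequality is
\[
\frac1\pi\int_{-\pi/2}^{\pi/2}(2\cos\theta)^n
\Bigl(\varphi(\theta)-\frac{N(P)}{n!}\Bigr)\kappa(\theta)\,d\theta,
\]
where $\kappa(\theta)=\cos((n-2k)\theta)-\cos((n-2j)\theta)$.

If $n=2k$, then $\kappa=1-\cos((n-2j)\theta)$. If $n=2k+1$ and
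$j=k-1$, then $\kappa=4\sin^2\theta\cos\theta$. In both cases $\kappa$
is nonnegative on the interval of integration and has finitely many
zeros there. The inequality and its equality case now follow from
\eqref{phi}.
\end{proof}

\section{Proof of Theorem \ref{mixed}}

\subsection{Values on the positive quadrant}
If $\sqrt X+\sqrt Y\geq1$, then Lemma \ref{taylor} gives
$G(Q;X,Y)\geq N(Q)/n!\geq1$.

Suppose that $\sqrt X+\sqrt Y<1$. The infimum of $X/\tau+Y/(1-\tau)$
on $(0,1)$ is $(\sqrt X+\sqrt Y)^2$, so $R$ takes a negative value
there. As $R(0),R(1)\geq0$, it has roots $0\leq u<v\leq1$. Thus $X=uv$
and $Y=(1-u)(1-v)$. Put
\[
x=\frac u{v-u},\qquad y=\frac{1-v}{v-u},\qquad
\rho=1+x+y=\frac1{v-u}.
\]
Then $x,y\geq0$, $X=x(1+x)/\rho^2$ and $Y=y(1+y)/\rho^2$. Factor
$T(-x,1+y)$ at the points $0$ and $1$. By Lemma \ref{scale} and
Proposition \ref{values},
\[
\rho^nG(Q;X,Y)=\sum_{z\leq z'}U_{[\hat0,z]}(x)\,U_{[z',\hat1]^*}(y)
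\ \geq\ \sum_{z\leq z'}x^{\rk[\hat0,z]}y^{\rk[z',\hat1]}.
\]
The inequality holds because all $g_a$ of polytopes are nonnegative.
The last sum is at least its value for the simplex, which is
$(1+x+y)^n$. This proves a).

\subsection{The coefficients}
The numbers $g_{a,0}=g_a(Q)$ and $g_{0,b}=g_b(Q^*)$ are nonnegative by
Theorem \ref{HL}.

The total degree of $G$ is at most $[d/2]$. Its homogeneous part of
degree $[d/2]$ comes from the chains with $\sum i_j=[d/2]$, with
$R(\tau)$ replaced by $X(1-\tau)+Y\tau$. So it has nonnegative
coefficients. This settles the case $a+b\geq(d-1)/2$.

By Theorem \ref{special}~a) it remains to treat $g_{a,1}$, and we may
assume $d\geq1$.

\begin{lemma}\label{first}
With $F$ running over the facets of $Q$,
\[
g_{a,1}(Q)=\sum_F\sum_{k\leq a}g_k(F)-\sum_{k\leq a}(d+1-2k)\,g_k(Q).
\]
\end{lemma}

\begin{proof}
Differentiate the identity of Lemma \ref{scale} with respect to $y$ at
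$y=0$. At this point $Y=0$, $X=x/(1+x)$ and $1/\rho=1-X$. The function
$\Omega(1)$ equals $1$ in rank $1$ and vanishes in all other ranks. So
by \eqref{transport} the left side gives
\[
\sum_FW_F(x)=\rho^{n-1}\sum_Fg(F,X).
\]
The right side gives
\[
\rho^{n-1}\Bigl(nG-2X\frac{\partial G}{\partial X}
+(1-X)\frac{\partial G}{\partial Y}\Bigr)\Big|_{Y=0}.
\]
Hence
\[
(1-X)\sum_ag_{a,1}X^a=\sum_Fg(F,X)-\sum_k(n-2k)g_k(Q)X^k.
\]
Divide by $1-X$ and compare coefficients.
\end{proof}

In the notation of Theorem \ref{HL}, let $M_a\subset M$ be the
$A$-submodule spanned by the basis elements $l^je_{k,i}$ with
$k\leq a$. It is free of rank $\sum_{k\leq a}(d+1-2k)g_k(Q)$. Let
$\cL_F^{\leq a}\subset\cL_F$ be the submodule generated in degrees at
most $a$. It is free of rank $\sum_{k\leq a}g_k(F)$.

For $k\leq a$ the section $e_{k,i}$ restricts to an element of
$\cL_F^{\leq a}$. So does each $l^je_{k,i}$, since $l$ acts on $\cL_F$
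as an element of $A$. We obtain an injection
\[
M_a\hookrightarrow\bigoplus_F\cL_F^{\leq a}.
\]
By Lemma \ref{first} its cokernel has rank $g_{a,1}(Q)$. Hence
$g_{a,1}(Q)\geq0$, and Theorem \ref{mixed} is proved. \qed

\begin{cor}
Write $Z(Q,t)=\sum_j\gamma_jt^j(1+t)^{n-2j}$. Then $\gamma_j\geq0$ for
$j\leq3$, in every dimension.
\end{cor}

\begin{proof}
By Theorem \ref{special}~c), $\gamma_j=\sum_{a+b=j}g_{a,b}$. For
$j\leq3$ each term has $\min(a,b)\leq1$.
\end{proof}

\begin{remark}
For simplicial $Q$ the inequalities $g_{a,1}\geq0$ are the familiar
lower bounds for the number of facets which follow from the
$g$-theorem; compare \cite{McW}.
\end{remark}

\section{K\"unneth formula and iterated antiprisms}

Let $P_1,P_2$ be Eulerian posets of ranks $n_1,n_2\geq1$. If they are
face lattices of polytopes, then $P_1\times P_2$ is the face lattice
of the join.

\begin{prop}\label{kunneth}
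$G(P_1\times P_2;X,Y)=G(P_1;X,Y)\,G(P_2;X,Y)$. If $n_1+n_2$ is odd,
then $m(P_1\times P_2)=0$.
\end{prop}

\begin{proof}
The products $g(I_1,t)g(I_2,t)$ satisfy \eqref{rec} and the degree
condition on $P_1\times P_2$. So $g$ is multiplicative, and so is $U$.
The incidence algebra of a product is the tensor product of the
incidence algebras. Hence $T(p_0,p_1)=U(-p_0)*U(-p_1)^{-1}$ is
multiplicative as well, and Lemma \ref{scale} gives the formula for
$G$. Finally,
\[
\deg g(P_1\times P_2,t)\leq\frac{n_1-1}2+\frac{n_2-1}2
<\frac{n_1+n_2-1}2 ,
\]
which gives the second assertion.
\end{proof}

\begin{thm}\label{closed}
The class of positive posets is closed under duals, products and
antiprisms.
\end{thm}

\begin{proof}
For duals use Proposition \ref{values}~b). An interval of a product is
a product of intervals. If both have positive rank, Proposition
\ref{kunneth} applies. Otherwise it is isomorphic to an interval of
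one factor.

Let $P$ be positive. An interval of $\widehat P$ whose upper end is
nonempty runs from $[u,v]$ to some $[u',v']\subset[u,v]$. It is
isomorphic to $[u,u']\times[v',v]^*$, so it is covered by the previous
cases. Any other interval of positive rank has the form $\widehat I$
for an interval $I$ of $P$. Its rank is odd when $\rk I=2k$ is even.
If $k=0$, then $m(\widehat I)=1$. If $k>0$, then Theorem \ref{FR}
gives
\[
m(\widehat I)=Z_k(I)-Z_{k-1}(I).
\]
This number is positive by section 6, since $I$ is a positive poset.
\end{proof}

\begin{cor}\label{iterate}
Let $P$ be obtained from face lattices of convex polytopes by any
sequence of duals, products and antiprisms. Then every interval of $P$
of rank $2k+1$ satisfies $h_{k-1}\leq h_k$. Moreover, the inequalities
of Theorems \ref{circle} and \ref{middle} hold for
$Z(P,t)=h(\widehat P,t)$, with $n=\rk P$ and with $N(P)$ in place of
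$N(Q)$.
\end{cor}

\begin{proof}
By Corollary \ref{pos} and Theorem \ref{closed} the poset $P$ is
positive. This is the first assertion, and section 6 gives the second.
\end{proof}

\end{document}
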